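\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem*{finalremark}{Final remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Temp}{Temp}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
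\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}

\title{Paley-Wiener theorem and Plancherel formula for nondegenerate Hermitian matrices in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be the space of nondegenerate Hermitian matrices of size $n$ for a separable quadratic extension $E/F$ of non-Archimedean local fields. In characteristic zero, Beuzart-Plessis decomposed $L^2(X)$ in terms of base-change from $\GL_n(F)$. We determine the image of $C_c^\infty(X)$ under this decomposition: it consists of all uniformly smooth families of Whittaker functions whose values are given by the Bernstein center of $\GL_n(F)$. We deduce a description of all equivariant endomorphisms of $C_c^\infty(X)$. Our results hold in every characteristic, and we also remove the characteristic zero hypothesis from the Plancherel formula and from the multiplicity formula for generic representations.
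\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $n\geqslant 1$ and a separable quadratic extension $E/F$ of non-Archimedean local fields, with Galois involution $c$. Write $g^*={}^tg^c$. The group $G=\GL_n(E)$ acts by $x\cdot g=g^*xg$ on
$$X=\{x\in G\mid x^*=x\}.$$
There are two orbits, and the stabilizers $G_x$ are the unitary groups in $n$ variables. Harmonic analysis on $X$ is governed by $G'=\GL_n(F)$ through the base-change map $\BC:\Irr(G')\to\Irr(G)$. For $F$ of characteristic zero, Beuzart-Plessis \cite{BP}, building on work of Jacquet \cite{Jac} and of Feigon-Lapid-Offen \cite{FLO}, proved that
\begin{equation}\label{L2}
L^2(X)\simeq\int^{\oplus}_{\Temp(G')}\BC(\sigma)\,d\mu(\sigma),
\end{equation}
where $\mu$ is the Plancherel measure on the tempered dual of $G'$. He also found the multiplicity in $C^\infty(X)$ of every generic representation. We answer two questions raised by these results.
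\begin{enumerate}[(1)]
\item Which vectors of the direct integral \eqref{L2} come from $C_c^\infty(X)$?
\item Do the two results remain true in positive characteristic?
\end{enumerate}

\subsection{Plancherel decomposition and Paley-Wiener theorem}

Let $\cW(\pi)$ be the Whittaker model of a generic representation $\pi$ of $G$. The isomorphism \eqref{L2} is built from equivariant maps
$$W_\sigma:C_c^\infty(X)\to\cW(\BC(\sigma)),\qquad \sigma\in\Temp(G'),$$
which are adjoint to the functionals of \cite{FLO}. They are defined through the transfer of Kloosterman integrals (see Section \ref{S:transfer}); in positive characteristic their existence is part of what we prove. We regard the Bernstein center $\cZ(G')$ as an algebra of functions on $\Temp(G')$. Our main result is the following.

\begin{theointro}\label{T1}
Let $F$ be a non-Archimedean local field of any characteristic. The transform $\varphi\mapsto(W_\sigma(\varphi))_\sigma$ extends to a unitary isomorphism \eqref{L2}. It maps $C_c^\infty(X)$ bijectively onto the space of all families $W_\sigma\in\cW(\BC(\sigma))$, $\sigma\in\Temp(G')$, such that
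\begin{enumerate}[(a)]
\item some open subgroup of $G$ fixes every $W_\sigma$;
\item for each $g\in G$, the function $\sigma\mapsto W_\sigma(g)$ belongs to $\cZ(G')$.
\end{enumerate}
\end{theointro}

The first assertion is new in positive characteristic. The second is new over every field. It determines the smooth representation $C_c^\infty(X)$ completely, including the non-generic and non-unitary quotients that the $L^2$ decomposition does not see.

The closest earlier result is the Paley-Wiener theorem of Delorme-Harinck-Sakellaridis \cite{DHS}, which applies to symmetric spaces in the framework of \cite{SV}. It describes $C_c^\infty(X)$ as the invariants of scattering operators in certain fractional ideals, and it leaves both the operators and the ideals undetermined. Theorem \ref{T1} involves neither. For $E/F$ unramified, the image of the $\GL_n(\cO_E)$-invariant functions was found by Hironaka \cite{Hir}. Scalar Paley-Wiener theorems, which in our notation concern the single function $\sigma\mapsto W_\sigma(1)$, appear in \cite{BP} and, for the space $\GL_n(F)\backslash\GL_n(E)$, in recent work of Coutens \cite{Cou}.

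\subsection{Multiplicities and endomorphisms}

A generic $\pi\in\Irr(G)$ is induced from essentially square-integrable representations $\delta_1,\ldots,\delta_k$. If $\pi\simeq\pi^c$, put $\deg\BC(\pi)=2^r$, where $r$ is the number of $j$ with $\delta_j\simeq\delta_j^c$. Otherwise put $\deg\BC(\pi)=0$.

\begin{theointro}\label{T2}
Let $F$ have any characteristic, let $\pi\in\Irr(G)$ be generic and let $x\in X$. The dimension of $\Hom_{G_x}(\pi,\bC)$ is $\lceil\deg\BC(\pi)/2\rceil$ if $G_x$ is quasi-split and $\lfloor\deg\BC(\pi)/2\rfloor$ otherwise. In particular
$$\dim\Hom_G(C_c^\infty(X),\pi)=\deg\BC(\pi).$$
\end{theointro}

In characteristic zero this is \cite[Theorem 5.2.2]{BP}, the lower bound being due to \cite{FLO}. Zou \cite{Zou} treated supercuspidal representations in odd residual characteristic by type theory.

By Theorem \ref{T1}, $\cZ(G')$ acts on $C_c^\infty(X)$. This action separates $\sigma$ from other representations with the same base-change, so it does not come from the Bernstein center $\cZ(G)$ of $G$. We can in fact find all the endomorphisms. Let $\fr\subset\cZ(G')$ be the ideal of functions vanishing at the cuspidal data whose parabolic induction is reducible.

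\begin{theointro}\label{T3}
The algebra $\End_G(C_c^\infty(X))$ is isomorphic to
$$\{T\in\End_{\cZ(G)}(\cZ(G'))\mid T(\fr)\subset\fr\}.$$
An element $T$ acts on a family $(W_\sigma)$ through the functions $\sigma\mapsto W_\sigma(g)$.
\end{theointro}

\subsection{Tools: local cohomology and close local fields}

Let $\cP$ be the space of families in Theorem \ref{T1}. The transfer of Kloosterman integrals shows that $\cP/C_c^\infty(X)$ has no generic subquotient. The difficulty is to exclude the other subquotients. We first show that each Bernstein component of $C_c^\infty(X)$ is, at each level, a reflexive module over the ring of functions on its support. This follows from a bound on local cohomology, obtained from the orbits of maximal parabolic subgroups on $X$. It replaces the Cohen-Macaulay property known for the Hecke algebra of a group (see \cite{BBK}). It then suffices to compare the two spaces in codimension one, where the comparison reduces to a count of multiplicities.

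We reach positive characteristic by the method of Deligne and Kazhdan \cite{Del,Kaz}. Aizenbud-Avni-Gourevitch \cite{AAG} extended Kazhdan's isomorphism to the Hecke modules of spherical pairs satisfying certain uniformity assumptions. For $X$ we give a direct construction, which allows wild ramification and characteristic two. A further argument is needed for Kloosterman integrals, since the matching of two test functions is not a statement of bounded level.

\subsection{General notation}

\begin{itemize}
\item $\varpi$ is a uniformizer of $F$, $|\cdot|$ is its absolute value and $\eta$ is the character of $F^\times$ attached to $E/F$. We put $\cS=C_c^\infty(X)$, with $(R(g)\varphi)(x)=\varphi(x\cdot g)$. When the size varies we write $G_n$, $X_n$, $\cS_n$, with $\cS_0=\bC$.
\item Representations are smooth and complex. Normalized parabolic induction is written $I_Q$ or $\times$, and $r_Q$ is the normalized Jacquet functor.
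\item $\nu$ is the normalized absolute value of the determinant. Two supercuspidal representations are \emph{linked} if one is the twist of the other by $\nu$. For $\tau$ supercuspidal, $\St(\tau)$ and $\Sp(\tau)$ are the irreducible quotients of $\tau\nu^{-1/2}\times\tau\nu^{1/2}$ and $\tau\nu^{1/2}\times\tau\nu^{-1/2}$ respectively. The first is generic.
\item $\cB(G)$ is the Bernstein variety. Its points are cuspidal supports, written as formal sums $y=\tau_1+\cdots+\tau_s$. The algebra $\cZ(G)$ consists of the regular functions supported on finitely many components of $\cB(G)$, and $\fm_y$ is the ideal of $y$. The same notation applies to $G'$ and to Levi subgroups.
\end{itemize}

\section{The symmetric space $X$ and the maps $W_\sigma$}

In this chapter we fix normalizations and prove three elementary lemmas with explicit control of the constants. We then state the properties of the maps $W_\sigma$ that the rest of the paper uses.

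\subsection{Groups and measures}

Let $N\subset G$ and $N'\subset G'$ be the upper unitriangular subgroups. Let $T'\subset X\cap G'$ be the diagonal torus of $G'$, let $w$ be the antidiagonal permutation matrix and let $P=P_n\subset G$ be the mirabolic subgroup. Fix a non-trivial character $\psi'$ of $F$ and put $\psi=\psi'\circ\mathrm{Tr}_{E/F}$. Applying them to $\sum_ku_{k,k+1}$ gives characters $\psi_{N'}$ and $\psi_N$. Whittaker models are taken with respect to $\psi_N$, and $V\mapsto V_{N,\psi}$ is the exact functor of $(N,\psi_N)$-coinvariants.

Give $\cO_F$ and $\cO_E$ volume one, and use product measures on spaces of matrices, on $N$ and on $N'$. On $X$ and $G'$ we use the invariant measure $|\det x|^{-n}dx$. On $T'$ we use $\prod_k|t_k|^{n+1-2k}d^\times t_k$, where $d^\times z=dz/|z|$. The corresponding inner products are all written $\langle\cdot,\cdot\rangle$.

For $m\geqslant1$ put $K_m=1+\varpi^mM_n(\cO_E)$ and $K'_m=K_m\cap G'$. Let $\cH_m$ and $\cH'_m$ be the Hecke algebras of these levels. By \cite{Ber2}, the representations generated by their $K_m$-fixed vectors form a finite union of Bernstein blocks, equivalent to the category of $\cH_m$-modules. If $e_m\in\cZ(G)$ is the corresponding idempotent, the center of $\cH_m$ is $e_m\cZ(G)$.

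\subsection{The Bernstein center and base-change}\label{S:BC}

We define $\BC$ by restricting Langlands parameters \cite{LRS,HT}. In characteristic zero it is the map of \cite{AC}. By Clifford theory, a supercuspidal $\tau\simeq\tau^c$ is the base-change of exactly two supercuspidals, $\rho$ and $\rho\eta$. If $\tau\not\simeq\tau^c$, then $\tau\times\tau^c$ is the base-change of exactly one. Every supercuspidal representation over $F$ occurs in one of these two ways. We obtain a finite morphism $\cB(G')\to\cB(G)$, which makes $\cZ(G')$ a $\cZ(G)$-module.

Let $Y$ be a connected component of $\cB(G)$. Let $Y^c$ be its set of $c$-fixed points and $Y'\subset\cB(G')$ its preimage. Both are empty or both are non-empty; assume the latter. The varieties $Y$ and $Y'$ are smooth, their components being products of symmetric powers of $\bC^\times$. Since $c$ commutes with unramified twists, it fixes all or none of the members of an inertial class of supercuspidals. It follows that $Y^c$ is irreducible, and it is smooth as the fixed locus of an involution. Its dimension is the number of $c$-orbits, counted with multiplicity, that make up any $y\in Y^c$. We call this number $\dim y$.

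Every component of $Y'$ also has dimension $\dim y$, so the finite map $Y'\to Y^c$ is flat. Its degree is $2^r$, where $r$ is the number of $c$-invariant terms of $y$. If $y$ is multiplicity free, the fiber has $2^r$ points and is therefore reduced.

A tempered representation of $G'$ is determined by its cuspidal support, and these supports are Zariski dense. So $\cZ(G')$ is an algebra of functions on $\Temp(G')$ which separates points. It is stable under complex conjugation and embeds in $L^2(\mu)$.

\subsection{Regularized integrals and Kloosterman integrals}\label{S:lemmas}

We call a constant \emph{uniform} if it depends only on $m$, $n$, the ramification index of $E/F$ and the conductors of $\psi$ and $\psi'$.

Let $h$ be a function on $P_n$ that is biinvariant under $K_m\cap P_n$. For $v\in E^{n-1}$ let $u(v)=\left(\begin{smallmatrix}1&v\\&1\end{smallmatrix}\right)$. For $p\in P_{n-1}$ put
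$$h^\flat(p)=\lim_{r\to\infty}\int_{\varpi^{-r}\cO_E^{n-1}}h(u(v)p)\psi(v_{n-1})^{-1}dv.$$
Define $\int_N^*h\,\psi_N^{-1}$ inductively as $\int^*_{N_{n-1}}h^\flat\,\psi_{N_{n-1}}^{-1}$, and as $h(1)$ when $n=1$.

\begin{lem}\label{L:trunc}
This definition makes sense. There is a compact open set $N[m]\subset N$, defined by uniform bounds on the valuations of the entries, such that $\int_N^*h\,\psi_N^{-1}=\int_{N[m]}h\,\psi_N^{-1}$ for every such $h$.
\end{lem}

\begin{proof}
Suppose that $p$ and $p^{-1}$ have entries in $\varpi^{-s}\cO_E$. Then $v\mapsto h(u(v)p)$ is invariant under $K_{m+2s}\cap G_{n-1}$. The orbit of $v$ is $v+\varpi^{m+2s}\mathfrak{a}\cO_E^{n-1}$, where $\mathfrak a$ is the fractional ideal generated by the coordinates of $v$. The character integrates to zero on this orbit when $v$ is large. So the limit is attained at an $r$ depending only on $s$ and on uniform data. Since $P_{n-1}$ preserves the coordinate $v_{n-1}$, the function $h^\flat$ is biinvariant under $K_m\cap P_{n-1}$. By induction we may take $N[m]=u(\varpi^{-r}\cO_E^{n-1})N_{n-1}[m]$ with $r$ uniform.
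\end{proof}

For compactly supported $h$ we recover the ordinary integral. Hence $\int^*$ is the regularized integral of \cite{LM} and \cite{BP}.

For $\varphi\in\cS$, $f\in C_c^\infty(G')$ and $t\in T'$, define the Kloosterman integrals
$$O(\varphi)(t)=\int_N\varphi(t\cdot u)\psi_N(u)^{-1}du,\qquad O(f)(t)=\int_{N'\times N'}f({}^tu_1tu_2)\psi_{N'}(u_1u_2)^{-1}du_1du_2.$$
They are locally constant in $t$. In characteristic zero the next lemma is contained in \cite[Theorem 4.1.1 and \S6.2]{BP}.

\begin{lem}\label{L:iso}
For $\varphi,\varphi_1,\varphi_2\in\cS$ we have $O(\varphi)\in L^2(T')$ and
$$\langle O(\varphi_1),O(\varphi_2)\rangle=\int_N^*\langle R(u)\varphi_1,\varphi_2\rangle\psi_N(u)^{-1}du.$$
Moreover $\|\varphi\|^2=\int_{N\backslash P}\|O(R(p)\varphi)\|^2dp$ for a right invariant measure $dp$ independent of $\varphi$.
\end{lem}

\begin{proof}
We argue by induction, the case $n=1$ being trivial. Outside a null set, each element of $X$ is uniquely of the form $\diag(x',z)\cdot u(v)$ with $x'\in X_{n-1}$ and $z\in F^\times$. The measure becomes $|\det x'||z|^{1-n}dx'\,d^\times z\,dv$, with $dx'$ the invariant measure. For a character $\xi$ of $E^{n-1}$ define $\varphi^{z,\xi}\in\cS_{n-1}$ by
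$$\varphi^{z,\xi}(x')=|\det x'|^{1/2}|z|^{(1-n)/2}\int\varphi(\diag(x',z)\cdot u(v))\xi(v)^{-1}dv.$$
A change of variable gives
\begin{equation}\label{equiv}
(R(g)\varphi)^{z,\xi}=\nu(g)^{1/2}R(g)\varphi^{z,\xi\circ g},\qquad g\in G_{n-1}.
\end{equation}
Put $\beta(\xi)=\int\langle\varphi_1^{z,\xi},\varphi_2^{z,\xi}\rangle d^\times z$. By Parseval's formula, $\int\|\varphi_j^{z,\xi}\|^2d^\times z$ is finite for almost all $\xi$, the function $\beta$ is integrable, and $\langle R(u(v))\varphi_1,\varphi_2\rangle=\int\beta(\xi)\xi(v)d\xi$. Open subgroups of $G_{n-1}$ have open orbits on the non-trivial characters. So by \eqref{equiv} the finiteness holds for every $\xi\neq1$, and $\beta$ is locally constant there.

Let $\xi_0(v)=\psi(v_{n-1})$ and write $\varphi^z=\varphi^{z,\xi_0}$. For $h(p)=\langle R(p)\varphi_1,\varphi_2\rangle$, Fourier inversion gives $h^\flat(1)=\beta(\xi_0)$. Replacing $\varphi_1$ by a translate, we get
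$$h^\flat(u)=\int_{F^\times}\langle R(u)\varphi_1^z,\varphi_2^z\rangle\,d^\times z,\qquad u\in N_{n-1}.$$
If $K_m$ fixes the $\varphi_j$, then $K_m\cap P_{n-1}$ fixes all the $\varphi_j^z$. By Lemma \ref{L:trunc}, the regularized integral over $N_{n-1}$ can therefore be taken inside the integral over $z$. By induction the result is $\int\langle O(\varphi_1^z),O(\varphi_2^z)\rangle d^\times z$, which is $\langle O(\varphi_1),O(\varphi_2)\rangle$. Taking $\varphi_1=\varphi_2$ first shows square-integrability.

Finally, the non-trivial characters form the homogeneous space $P_{n-1}\backslash G_{n-1}$. So $\|\varphi\|^2=\int\beta$, for $\varphi_1=\varphi_2=\varphi$, can be rewritten using \eqref{equiv} as
$$\|\varphi\|^2=\int_{P_{n-1}\backslash G_{n-1}}\int_{F^\times}\|(R(g)\varphi)^z\|^2d^\times z\,dg.$$
Apply the induction hypothesis to $(R(g)\varphi)^z$ and integrate in stages over $N_{n-1}\backslash G_{n-1}=N\backslash P$. This gives the last formula.
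\end{proof}

\begin{lem}\label{L:surj}
There is a uniform $m_1\geqslant m$ such that $V^{K_{m_1}}\to V_{N,\psi}$ is onto for every representation $V$ generated by $V^{K_m}$.
\end{lem}

\begin{proof}
By the Iwasawa decomposition, $V_{N,\psi}$ is spanned by the images of the vectors $tv$ with $t$ diagonal and $v\in V^{K_m}$. Such an image vanishes unless $\psi_N$ is trivial on $N\cap tK_mt^{-1}$. This condition bounds the valuations of the $t_k/t_{k+1}$ uniformly from below. Hence $tv$ is fixed by the lower triangular part of $K_{m_1}$ for a uniform $m_1$. We may assume that $\psi_N$ is trivial on $N\cap K_{m_1}$. The average of $tv$ over $K_{m_1}$ is then its average over $N\cap K_{m_1}$, and has the same image as $tv$.
\end{proof}

Lemma \ref{L:trunc} also holds for $G'$. All three lemmas hold for $G'\times G'$, acting on $G'$ by $x\mapsto{}^tg_1xg_2$. The proofs are the same, with $E$ replaced by $F\times F$ and ``non-trivial character'' meaning non-trivial on both factors.

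\subsection{Jacquet-Ye's transfer and the FLO functionals}\label{S:transfer}

Put $\gamma(t)=\eta(t_1)\eta(t_2)^2\cdots\eta(t_n)^n$. Two functions $\varphi\in\cS$ and $f\in C_c^\infty(G')$ \emph{match} if $O(\varphi)=\gamma O(f)$. The Bessel transform of $f$ is
$$\widehat f(\sigma)=\int^*_{N'}\mathrm{Trace}\big(\sigma^\vee(wu)^{-1}\sigma^\vee(f)\big)\psi_{N'}(u)^{-1}du,\qquad\sigma\in\Temp(G').$$
For $\pi$ tempered, $\|W\|^2=\int_{N\backslash P}|W(p)|^2dp$ is a $G$-invariant norm on $\cW(\pi)$ \cite{Ber1}.

\begin{theo}\label{T:basic}
\begin{enumerate}[(i)]
\item The functions $\widehat f$, for $f\in C_c^\infty(G')$, are exactly the elements of $\cZ(G')$. We have $\langle O(f_1),O(f_2)\rangle=\langle\widehat f_1,\widehat f_2\rangle_{L^2(\mu)}$.
\item Every $\varphi$ matches some $f$, and every $f$ matches some $\varphi$. We put $\widehat\varphi=\widehat f$, which by (i) depends only on $\varphi$.
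\item For $\sigma\in\Temp(G')$, the function $W_\sigma(\varphi):g\mapsto\widehat{R(g)\varphi}(\sigma)$ lies in $\cW(\BC(\sigma))$.
\item $\|\varphi\|^2=\int_{\Temp(G')}\|W_\sigma(\varphi)\|^2d\mu(\sigma)$.
\end{enumerate}
\end{theo}

In characteristic zero this theorem is known. Part (i) is \cite[Theorems 2.3.2 and 2.4.1]{BP}, part (ii) is due to Jacquet \cite{Jac}, part (iii) is \cite[Theorem 12.4]{FLO} (see \cite[Theorem 3.4.1]{BP}), and part (iv) is \cite[Theorem 6.1.1]{BP}. Relative to these references we have inverted the additive character and replaced $\sigma$ by $\sigma^\vee$.

\section{Positive characteristic}

In this chapter $F$ has characteristic $p>0$, and we deduce Theorems \ref{T:basic} and \ref{T2} from their characteristic zero case. Section \ref{S:close} recalls what we need about close fields. Section \ref{S:module} transfers the Hecke module $\cS^{K_m}$, and Section \ref{S:proofp} treats Kloosterman integrals.

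\subsection{Reminder on close local fields}\label{S:close}

Write $F=\mathbb F_q((\varpi))$. Let $F_i$ be obtained from the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$ by adjoining $\varpi_i=p^{1/i}$. Then $\cO_F/\varpi^i\simeq\cO_{F_i}/\varpi_i^i$. Present $\cO_E$ over $\cO_F$ by an Eisenstein or unramified quadratic polynomial, and lift this polynomial to $\cO_{F_i}$. For large $i$ we obtain a quadratic extension $E_i/F_i$ and an isomorphism
\begin{equation}\label{rings}
\cO_E/\varpi^i\simeq\cO_{E_i}/\varpi_i^i
\end{equation}
commuting with $c$. The extensions $E_i/F_i$ have the same ramification index and different exponent as $E/F$ for large $i$. If $\psi'$ has conductor $\varpi^s\cO_F$, choose $\psi'_i$ of conductor $\varpi_i^s\cO_{F_i}$ corresponding to $\psi'$ on $\varpi^{s-i}\cO_F/\varpi^s\cO_F$. Uniform constants are then independent of $i$ for large $i$. Objects over $F_i$ carry an index $i$.

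A given locally constant, compactly supported function on a space of matrices can be carried to $F_i$ by \eqref{rings} when $i$ is large. On a given compact set, the matrix operations, the measures and the characters $\psi'$ and $\eta$ are determined to any given precision by the truncated data, again for large $i$. So any single identity between integrals of such functions over compact sets persists for large $i$. We call this \emph{bounded transfer}. The bound on $i$ depends on the identity.

We use the following results, valid for $i$ large in terms of $m$.

\emph{Kazhdan's isomorphism} \cite{Kaz}. Fix corresponding uniformizers of $E$ and $E_i$. Applying \eqref{rings} to the Cartan decomposition $k_1\varpi_E^\lambda k_2$ gives a bijection between $K_m$-double cosets in $G$ and $K_{m,i}$-double cosets in $G_i$. It induces an algebra isomorphism $\cH_m\simeq\cH_{m,i}$. By construction the bijection commutes with inversion, $c$, transposition, change of level, and the two actions of $\GL_n(\cO_E)/K_m$. The same holds for $G'$. We write $\pi\mapsto\pi_i$ for the resulting correspondence of irreducible representations. It preserves the Plancherel measure, since the isomorphism preserves the involution and the trace $f\mapsto f(1)$.

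\emph{Compatibility with parameters} \cite[Theorem 1.3]{ABPS}, \cite{Gan}. On Langlands parameters, $\pi\mapsto\pi_i$ is induced by Deligne's isomorphism between the Weil groups modulo a higher ramification subgroup. That isomorphism is compatible with class field theory and with passage to the extensions $E$ and $E_i$ \cite{Del}. Hence $\pi\mapsto\pi_i$ commutes with $\BC$, and preserves temperedness, genericity and $\deg\BC$.

The Langlands correspondence preserves depth \cite{ABPS}. So there is $m'$, independent of $i$, such that $\sigma$ has $K'_{m'}$-fixed vectors whenever $\BC(\sigma)$ has $K_m$-fixed vectors. For large $i$ we may therefore identify
$$A_m=e_m\cZ(G),\qquad B_m=e_m\cZ(G')$$
with their analogues over $F_i$. The identification respects the structure of $B_m$ as a finite $A_m$-module and its inner product.

\subsection{Transfer of the Hecke module}\label{S:module}

Choose $\theta\in E$ with $\theta+\theta^c=1$, and $a\geqslant0$ with $\varpi^a\theta\in\cO_E$. The same $a$ works for $E_i$ when $i$ is large. The next lemma expresses orbits on $X$ through double cosets in $G$, with a loss of precision that does not depend on the orbit.

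\begin{lem}\label{L:orbits}
Let $m>a$.
\begin{enumerate}[(i)]
\item If $x,x'\in X$ and $x'\in K_{m+a}xK_{m+a}$, then $x'\in x\cdot K_m$.
\item If $K_{m+a}gK_{m+a}$ is stable under $*$, then $K_mgK_m$ meets $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After acting on $x'$ by $K_{m+a}$, we may assume that $x'=x(1+\kappa)$ with $\kappa\in\varpi^{m+a}M_n(\cO_E)$. Then $\kappa^*x=x\kappa$. The equation $s+\theta\theta^cs^2=\kappa$ has the solution
$$s=\sum_{j\geqslant0}C_j(-\theta\theta^c)^j\kappa^{j+1}\in\varpi^{m+a}M_n(\cO_E),$$
where the $C_j$ are the Catalan numbers. The series converges because $m>a$. As $s\in F[\kappa]$, we have $s^*x=xs$. Therefore $k=1+\theta s\in K_m$ satisfies $k^*xk=x(1+\theta^cs)(1+\theta s)=x'$.

(ii) Write $g^*=k_1gk_2$ with $k_1,k_2\in K_{m+a}$, and put $g'=k_1g$. Then $g'^*=g'k$ with $k=k_2k_1^*$. The Hermitian matrix $\theta g'+\theta^cg'^*=g'(1+\theta^c(k-1))$ lies in $g'K_m$.
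\end{proof}

\begin{prop}\label{P:module}
Let $m>a$. For large $i$ there is a bijection $X/K_m\simeq X_i/K_{m,i}$ which preserves $\eta\circ\det$ and induces an isometric isomorphism of Hecke modules
$$\cS^{K_m}\simeq\cS_i^{K_{m,i}},\qquad\varphi\mapsto\varphi_i.$$
These isomorphisms are compatible with change of level. On a given $\varphi$ they agree with bounded transfer for large $i$.
\end{prop}

\begin{proof}
Put $\ell=m+a$. Kazhdan's bijection commutes with $*$. By part (ii) of the lemma, applied at level $\ell$, it therefore matches the $K_\ell$-double cosets meeting $X$ with those meeting $X_i$. Send $x\cdot K_m$ to $x_i\cdot K_{m,i}$, where $x_i\in X_i$ lies in the double coset corresponding to $K_\ell xK_\ell$. This is well defined by part (i) and by equivariance under $K_m\times K_m$. The construction is symmetric in the two fields, so it is a bijection. It visibly preserves $\eta\circ\det$ and has the two stated compatibilities.

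The algebra $\cH_m$ is finitely generated, so it suffices to check the action of one double coset at a time. Decompose it into finitely many cosets $gK_m$ and carry this decomposition to $F_i$ by bounded transfer. We must show, for a fixed $g$ and all large $i$, that the orbits of $x\cdot g$ and $x_i\cdot g_i$ correspond for \emph{all} $x$, with a suitable choice of $x_i$.

Take $\ell'\geqslant\ell$ with $g^{-1}K_{\ell'}g\subset K_\ell$ for each of our finitely many $g$. Choose $x_i\in X_i$ in the double coset corresponding to $K_{\ell'}xK_{\ell'}$. We have
$$(K_{\ell'}g^*K_{\ell'})(K_{\ell'}xK_{\ell'})(K_{\ell'}gK_{\ell'})\subset K_\ell(x\cdot g)K_\ell.$$
Kazhdan's isomorphism at level $\ell'$ respects products of double cosets. Hence $x_i\cdot g_i$ lies in the double coset corresponding to the right-hand side, as required.

It remains to compare volumes. Integration over $X_i$ pulls back to a linear form on $\cS^{K_m}$ on which $\cH_m$ acts as on the trivial representation. This form comes from a $G$-invariant form on $\cS$. On each of the two $G$-orbits it is therefore a multiple of the invariant measure. Bounded transfer, applied to one function on each orbit, shows that both multiples are $1$ for large $i$.
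\end{proof}

\subsection{Proof of Theorems \ref{T2} and \ref{T:basic}}\label{S:proofp}

\begin{proof}[Proof of Theorem \ref{T2}]
For any $\pi\in\Irr(G)$ and large $m$, Frobenius reciprocity gives
$$\Hom_{G_x}(\pi,\bC)\simeq\Hom_{\cH_m}\big(C_c^\infty(x\cdot G)^{K_m},(\pi^\vee)^{K_m}\big).$$
By Proposition \ref{P:module}, its dimension is unchanged on passing to $\pi_i$ and $x_i$ for large $i$. The group $G_x$ is quasi-split exactly when $n$ is odd or $\eta((-1)^{n/2}\det x)=1$, and this condition is preserved. So are genericity and $\deg\BC$. The theorem thus follows from \cite[Theorem 5.2.2]{BP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:basic}]
Fix $m>a$. By Lemmas \ref{L:trunc} and \ref{L:iso}, we have $\langle O(\varphi),O(\varphi')\rangle=\langle R(h)\varphi,\varphi'\rangle$ on $\cS^{K_m}$. Here $h\in\cH_m$ is the biinvariant average of the measure $\psi_N^{-1}du$ on $N[m]$. Since $N[m]$ is uniform, bounded transfer carries the single element $h$ to its analogue over $F_i$. So for $i$ large \emph{in terms of $m$ alone},
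\begin{equation}\label{forms}
\langle O(\varphi),O(\varphi')\rangle=\langle O(\varphi_i),O(\varphi'_i)\rangle,\qquad\varphi,\varphi'\in\cS^{K_m}.
\end{equation}
In the same way $\langle O(f),O(f')\rangle=\langle O(f_i),O(f'_i)\rangle$ and $\widehat f(\sigma)=\widehat{f_i}(\sigma_i)$ for all $f,f'\in\cH'_m$.

(i) These identities show that $\widehat f\in\cZ(G')$ and give the formula for inner products. Conversely let $b$ lie in the center of $\cH'_m$. Take $m_1$ as in Lemma \ref{L:surj}, and $i$ large in terms of $m_1$. Over $F_i$ we can write $b=\widehat f$, with $f$ in the sum of the blocks of level $m$. As $\widehat f$ depends only on $O(f)$, Lemma \ref{L:surj} lets us take $f\in\cH'_{m_1,i}$. We then carry $f$ back to $F$.

(ii) Let $\cS^\circ\subset\cS$ consist of the functions supported in the open set $T'\cdot N$. Their Kloosterman integrals fill out $C_c^\infty(T')$. Each $\phi\in\cS^\circ$ matches the function $f$ supported in the open Bruhat cell and given by
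$$f({}^tu_1tu_2)=\gamma(t)O(\phi)(t)\alpha(u_1)\alpha(u_2),\qquad\alpha\in C_c^\infty(N'),\quad\int\alpha\,\psi_{N'}^{-1}=1.$$
So by (i) the map $O(f)\mapsto\widehat f$ extends to an isometry $\cU:L^2(T')\to L^2(\mu)$ whose image contains $\cZ(G')$. For any $\varphi\in\cS$ define $\widehat\varphi=\cU(\gamma O(\varphi))$. The functions $\widehat\phi$ with $\phi\in\cS^\circ$ lie in $\cZ(G')$ and are dense in the image of $\cU$. For a given $\phi\in\cS^\circ$ and large $i$, bounded transfer shows that $\phi_i$ matches $f_i$. Hence $\widehat{\phi_i}=\widehat\phi$.

We claim that for $i$ large in terms of $m$,
\begin{equation}\label{hats}
\widehat\varphi=\widehat{\varphi_i}\qquad\text{for all }\varphi\in\cS^{K_m}.
\end{equation}
By (iii) in characteristic zero, $\varphi\mapsto\widehat{\varphi_i}$ is an $A_m$-linear map into $B_m$. Since $B_m$ is Noetherian over $A_m$, we can choose $\phi^1,\ldots,\phi^k\in\cS^\circ$ such that the $e_m\widehat{\phi^j}$ generate the same $A_m$-module as all the $e_m\widehat\phi$. Take $i$ so large that $\widehat{\phi^j_i}=\widehat{\phi^j}$, and that \eqref{forms} holds at a level containing $\cS^{K_m}$ and the $\phi^j$. For all $z\in A_m$ and $\varphi\in\cS^{K_m}$ we then have
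$$\langle z\widehat{\varphi_i},\widehat{\phi^j}\rangle=\langle O(z\varphi_i),O(\phi_i^j)\rangle=\langle O(z\varphi),O(\phi^j)\rangle.$$
The right-hand side does not depend on $i$, and $A_m$ is stable under complex conjugation. So the difference of two values of $\widehat{\varphi_i}$ is an element of $B_m$ orthogonal to every $\widehat\phi$, and it vanishes. Call the common value $b$. For any $\phi\in\cS^\circ$, taking $i$ larger still gives
$$\langle b,\widehat\phi\rangle=\langle O(\varphi),O(\phi)\rangle=\langle\widehat\varphi,\widehat\phi\rangle.$$
By density $b=\widehat\varphi$, which proves \eqref{hats}.

In particular $\widehat\varphi\in\cZ(G')$. By (i) it equals $\widehat f$ for some $f$, and $\varphi$ matches $f$ because $\cU$ is injective. Conversely, let $f$ be given and choose $m$ with $\widehat f\in B_m$. Over $F_i$, this element of $B_m$ is the transform of a function in $e_m\cS_i$. By Lemma \ref{L:surj} we may take that function of level $m_1$. For $i$ large in terms of $m_1$, \eqref{hats} carries it back to a function matching $f$.

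(iii) The form $\varphi\mapsto\widehat\varphi(\sigma)$ is $(N,\psi_N)$-equivariant, because $O$ is. Let $m$ be large. By \eqref{hats} and the characteristic zero case, the form vanishes on $\mathfrak a\cS^{K_m}$, where $\mathfrak a\subset\cH_m$ is the annihilator of $\BC(\sigma)^{K_m}$. So it factors through the maximal $\BC(\sigma)$-isotypic quotient of $\cS$, which is the assertion.

(iv) By (i) and (ii), $\|O(R(p)\varphi)\|^2=\int|W_\sigma(\varphi)(p)|^2d\mu(\sigma)$. Integrate over $N\backslash P$ and use Lemma \ref{L:iso}, as in \cite[\S6.2]{BP}.
\end{proof}

\section{The Paley-Wiener theorem}

From now on the characteristic is arbitrary. In Section \ref{S:result} we state a slightly stronger form of Theorem \ref{T1}. The proof compares two spaces in three steps: on Whittaker coinvariants, in codimension at least two, and in codimension one.

\subsection{The result}\label{S:result}

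Let $\Temp_1(G')$ be the set of representations of the form
$$\sigma=\rho_1\times\cdots\times\rho_s\qquad\text{or}\qquad\sigma=\St(\rho_1)\times\rho_2\times\cdots\times\rho_s,$$
with the $\rho_j$ unitary supercuspidal, such that the cuspidal support of $\BC(\sigma)$ is multiplicity free. The supports of those of the first form are Zariski dense in $\cB(G')$.

Let $\cP$ be the space of functions $W:G\to\cZ(G')$ which are right invariant under an open subgroup and satisfy
$$W_\sigma:=W(\cdot)(\sigma)\in\cW(\BC(\sigma))\qquad\text{for all }\sigma\in\Temp_1(G').$$
It contains the space of families in Theorem \ref{T1}. By Theorem \ref{T:basic}, sending $\varphi$ to $g\mapsto\widehat{R(g)\varphi}$ embeds $\cS$ in that space of families. We regard $\cS$ as a subrepresentation of $\cP$.

\begin{theo}\label{T:PW}
We have $\cS=\cP$.
\end{theo}

The maps $W\mapsto W_\sigma$ are jointly injective. So $\cZ(G)$ acts on $\cP$ by multiplication, through base-change. The Bernstein component $\cP_Y$ attached to $Y\subset\cB(G)$ thus consists of the $W$ with values in $\bC[Y']$. It vanishes if $Y^c$ is empty. Otherwise put
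$$A=\bC[Y^c],\qquad B=\bC[Y'].$$
Then $A$ is a regular domain, $B$ is a finite projective $A$-module, and $\cS_Y\subset\cP_Y$ are torsion-free $A$-modules. We fix $K=K_m$ so small that all representations in the block $Y$ are generated by their $K$-fixed vectors.

\subsection{First step: Whittaker coinvariants}

\begin{lem}\label{L:coinv}
The $A$-module $\cP_Y^K$ is finitely generated. The map $W\mapsto W(1)$ induces isomorphisms $(\cS_Y)_{N,\psi}\simeq(\cP_Y)_{N,\psi}\simeq B$.
\end{lem}

\begin{proof}
Let $B_0$ be the ring of a connected component of $Y'$ and let $\cP_0$ be the corresponding summand of $\cP_Y$. There is a bound $d$ for $\dim\pi^K$, $\pi\in\Irr(G)$. For $W^0,\ldots,W^d\in\cP_0^K$ and $g_0,\ldots,g_d\in G$, the determinant $\det(W^j(g_k))$ vanishes on $\Temp_1(G')$, hence identically. So the evaluations $W\mapsto W(g)$ span a finite-dimensional space over the fraction field of $B_0$. Finitely many of them therefore embed $\cP_0^K$ in a finite free $B_0$-module. This proves the first claim.

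The embedding remains injective on fibers over a dense open set. If $\sigma\in\Temp_1(G')$ has its support $s$ in this set, the map $\cP_0/\fm_s\cP_0\to\cW(\BC(\sigma))$ is injective on $K$-fixed vectors, hence injective. The $B_0$-module $(\cP_0)_{N,\psi}$ is finitely generated by Lemma \ref{L:surj} and torsion-free by exactness. By uniqueness of Whittaker functionals, its fiber at such an $s$ has dimension at most one. So its rank is at most one.

The composite $(\cS_Y)_{N,\psi}\hookrightarrow(\cP_Y)_{N,\psi}\to B$ is onto by Theorem \ref{T:basic}. Both maps are therefore bijective.
\end{proof}

Let $\sigma\in\Temp_1(G')$ and $\pi=\BC(\sigma)$. By Section \ref{S:BC}, the fiber $\BC^{-1}(\pi)$ consists of $\deg\BC(\pi)$ elements of $\Temp_1(G')$, with distinct supports. Since $W(1)$ can be any element of $\cZ(G')$, the maps $W\mapsto W_{\sigma'}$ for $\sigma'\in\BC^{-1}(\pi)$ are linearly independent on $\cS$. By Theorem \ref{T2} they form a basis of $\Hom_G(\cS,\cW(\pi))$. They are defined on all of $\cP$, so
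\begin{equation}\label{count}
\dim\Hom_G(\cP,\pi)\geqslant\deg\BC(\pi)=\dim\Hom_G(\cS,\pi).
\end{equation}

\subsection{Second step: reflexivity}

We begin with a form of the orbit analysis of \cite[\S6]{FLO}, proved here in every characteristic. Let $Q=LU$ be the standard parabolic subgroup of type $(a,b)$, where $a+b=n$. Let $Q_k$ be the one of type $(k,a-k,b-k,k)$.

\begin{lem}\label{L:geom}
The representation $r_Q\cS_n$ has a filtration with successive quotients
$$I^L_{Q_k\cap L}\big(C_c^\infty(G_k)\boxtimes\cS_{a-k}\boxtimes\cS_{b-k}\big),\qquad0\leqslant k\leqslant\min(a,b).$$
Here the first and last blocks act on $G_k$ by $h\mapsto g_1^*hg_4$. The term with $k=\min(a,b)$ is a quotient of $r_Q\cS_n$.
\end{lem}

\begin{proof}
Stratify $X$ by the dimension $k$ of the radical $V_0$ of the restriction of $x$ to $E^a$. The stratum with the largest $k$ is closed. The flag $V_0\subset E^a\subset V_0^\perp$ shows that the $k$-th stratum is induced, from $Q_k$ to $Q$, from the set $Z^+$ of $x\in X$ whose blocks satisfy $x_{11}=x_{12}=x_{13}=0$ and $\det x_{22}\neq0$. Consider the map
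$$Z^+\to Z=G_k\times X_{a-k}\times X_{b-k},\qquad x\mapsto(x_{14},\,x_{22},\,x_{33}-x_{23}^*x_{22}^{-1}x_{23}).$$
It is $Q_k$-equivariant, the unipotent radical acting trivially on $Z$. Its fibers have coordinates $(x_{23},x_{24},x_{34},x_{44})$, and the unipotent radical preserves their Haar measure. The group $U$ is transitive on each fiber. Indeed its blocks $u_{23},u_{24},u_{13},u_{14}$ clear these coordinates in turn, the last one because $\mathrm{Tr}_{E/F}$ is onto.

Integration along the fibers thus identifies $C_c^\infty(Z^+)_U$ with the twist of $C_c^\infty(Z)$ by a positive character. At $\diag(\lambda,1,1,\lambda^{-1})$, with $\lambda\in F^\times$, this character takes the value
$$|\lambda|^{2k(n-2k)}|\lambda|^{2k^2}=|\lambda|^{2k(n-k)}.$$
This is also the value of the square root $\delta_{Q_k}^{1/2}$ of the modulus character. A positive character trivial on these elements can be removed by multiplying functions on $Z$ by powers of the absolute values of the three determinants. So we may take the twist to be $\delta_{Q_k}^{1/2}=\delta_Q^{1/2}\delta_{Q_k\cap L}^{1/2}$, which gives the stated normalization.
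\end{proof}

The contragredient of $\xi\in\Irr(G_k)$ is $g\mapsto\xi({}^tg^{-1})$. So for the action in the lemma, $C_c^\infty(G_k)$ is supported on the points $(y,y^c)$ of $\cB(G_k\times G_k)$, and has every $\xi\boxtimes\xi^c$ as a quotient. Taking $(a,b)=(k,n-k)$ and using Frobenius reciprocity, we obtain
\begin{equation}\label{closed}
\dim\Hom_G(\cS_n,\xi\times\pi_1\times\xi^c)\geqslant\dim\Hom_{G_{n-2k}}(\cS_{n-2k},\pi_1).
\end{equation}

Let $V$ be a representation of $G$ or of a Levi subgroup, and let $y$ be a point of the corresponding Bernstein variety. We write $H^j_y(V)$ for the local cohomology at $\fm_y$ of the Bernstein component of $V$ containing $y$. It is computed by a \v{C}ech complex of localizations. Hence it is a smooth representation, and its irreducible subquotients have cuspidal support $y$. Its formation commutes with $K$-invariants and with Whittaker coinvariants, and it satisfies the K\"unneth formula for $\boxtimes$.

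The functors $r_Q$ and $I_Q$ are exact and commute with direct limits. They intertwine the actions of the centers through the finite map $\cB(L)\to\cB(G)$ \cite{Ber2}. Therefore
\begin{equation}\label{loccoh}
r_QH^j_y(V)=\bigoplus_{y_L\mapsto y}H^j_{y_L}(r_QV),\qquad H^j_y(I_QV)=\bigoplus_{y_L\mapsto y}I_QH^j_{y_L}(V).
\end{equation}
Define the depth of $\cS$ at $y$ by
$$d(y)=\inf\{j\mid H^j_y(\cS)\neq0\}.$$
It is infinite unless $y=y^c$, and $d(0)=0$.

\begin{lem}\label{L:depth}
Let $y=y^c\neq0$.
\begin{enumerate}[(i)]
\item If $y=s\tau$ for one supercuspidal $\tau$, then $d(y)\geqslant s$.
\item Let $\pi$ be an irreducible subquotient of $H^j_y(\cS)$. Suppose that $r_Q\pi$ has a subquotient with support $(y_1,y_2)$, where $y_1^c$ and $y_2$ have no common term. Then $j\geqslant d(y_1)+d(y_2)$.
\item We have $d(y)\geqslant1+\min d(y')$. The minimum is over the decompositions $y=y'+\tau$ with $\tau=\tau^c$ and $y=y'+\tau+\tau^c$ with $\tau$ arbitrary.
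\end{enumerate}
\end{lem}

\begin{proof}
(i) The only irreducible representation with support $y$ is generic. By Lemma \ref{L:coinv}, $H^j_y(\cS)_{N,\psi}=H^j_y(B)$. This vanishes for $j<\dim y=s$, because $B$ is projective over $A$.

(ii) By \eqref{loccoh}, $H^j_{(y_1,y_2)}$ is non-zero on $r_Q\cS$, hence on one of the terms of Lemma \ref{L:geom}. The terms with $k>0$ are supported on pairs for which $y_1^c$ meets $y_2$. So $k=0$, and the K\"unneth formula applies.

(iii) By (i) we may assume that $y$ has at least two terms. Let $H^j_y(\cS)\neq0$ and choose an irreducible subquotient. One of its Jacquet modules has a subquotient with support $(\tau,y-\tau)$ for some $\tau$. At this point only the terms $k=0$ and $k=a$ of Lemma \ref{L:geom} contribute, since the others are properly induced on the first factor. The term $k=0$ gives $j\geqslant d(\tau)+d(y-\tau)$, and $d(\tau)\geqslant 1$ is finite only if $\tau=\tau^c$.

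For the term $k=a$, note that no non-zero element of $C_c^\infty(G_a)$ is finite under the center of $G_a$. So $H^0_{(\tau,\tau^c)}(C_c^\infty(G_a))=0$. By \eqref{loccoh} and the K\"unneth formula, this term gives $j\geqslant1+d(y-\tau-\tau^c)$.
\end{proof}

Consider the equivalence relation on the terms of $y$ generated by being equal, conjugate under $c$, or linked. Let $\kappa(y)$ be the number of classes.

\begin{prop}\label{P:depth}
For $y=y^c$ we have $d(y)\geqslant\min(\dim y,\kappa(y)+2)$.
\end{prop}

\begin{proof}
Suppose first that $\kappa(y)=1$. We must show that $d(y)\geqslant\min(\dim y,3)$. If no term is $c$-invariant, repeated use of Lemma \ref{L:depth}(iii) gives $d(y)\geqslant\dim y$.

Otherwise $y=\sum_{k=1}^{l}s_k\tau_k$, with $\tau_k=\tau\nu^k$, $\tau=\tau^c$ and $s_k\geqslant1$. Now (iii) gives $d(y)\geqslant\sum_k\lceil s_k/2\rceil$. Together with (i), this settles all cases except $l=2$ with $(s_1,s_2)$ equal to $(1,2)$, $(2,1)$ or $(2,2)$.

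Let $y=\tau_1+2\tau_2$. The irreducible representations with this support are the $\xi\times\tau_2$, where $\xi$ is one of the two constituents of $\tau_1\times\tau_2$ \cite[Theorems 4.2 and 9.7]{Ze}. Each has a Jacquet module with a subquotient of support $(\tau_1,2\tau_2)$ or $(2\tau_2,\tau_1)$. So $d(y)\geqslant3$ by (i) and (ii). The case $(2,1)$ is the same. For $y=2\tau_1+2\tau_2$, the possible $y'$ in (iii) are $\tau_1+2\tau_2$, $2\tau_1+\tau_2$, $2\tau_1$ and $2\tau_2$. All have $d(y')\geqslant2$, so again $d(y)\geqslant3$.

In general write $y=y_1+\cdots+y_{\kappa(y)}$ according to the classes. Embed an irreducible representation of support $y$ in a product of supercuspidals. Adjacent factors that are not linked can be exchanged, so we may put the terms of $y_1$ first. By (ii) and induction,
$$d(y)\geqslant\sum_kd(y_k)\geqslant\sum_k\min(\dim y_k,3)\geqslant\min(\dim y,\kappa(y)+2).\qedhere$$
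\end{proof}

\begin{cor}\label{C:refl}
The $A$-module $M=\cS_Y^K$ is reflexive.
\end{cor}

\begin{proof}
Let $\fp$ be a prime of $A$, of height $h$, with zero set $Z$. Up to unramified twist there are finitely many possibilities for each class of terms of a point of $Y^c$. So the points with $\kappa(y)\leqslant e$ lie in finitely many subvarieties of dimension at most $e$. Hence some $y\in Z$ has $\kappa(y)\geqslant\dim Z$. The Auslander-Buchsbaum formula and Proposition \ref{P:depth} bound the projective dimension:
$$\mathrm{pd}\,M_\fp\leqslant\mathrm{pd}\,M_y\leqslant\dim y-\min(\dim y,\dim Z+2)=\max(0,h-2).$$
Thus $M_\fp$ has depth at least $\min(h,2)$ for every $\fp$. Over a regular domain this is equivalent to reflexivity.
\end{proof}

\subsection{Third step: codimension one}

Let $\cC=\cP_Y/\cS_Y$. By its support we mean that of the $A$-module $\cC^K$. By Lemma \ref{L:coinv}, $\cC$ has no generic subquotient. If $y$ has no linked pair of terms, the only irreducible representation with support $y$ is generic, and so $\cC/\fm_y\cC=0$. The support of $\cC$ therefore lies in a finite union of irreducible divisors $D\subset Y^c$. Each $D$ consists of the points of one of the two forms
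\begin{enumerate}[(A)]
\item $y=\tau\nu^{-1/2}+\tau\nu^{1/2}+y_1$, with $\tau=\tau^c$;
\item $y=\tau\nu^{-1/2}+\tau\nu^{1/2}+y_1+\tau^c\nu^{-1/2}+\tau^c\nu^{1/2}$, with $\tau\neq\tau^c$.
\end{enumerate}
Here $\tau$ runs over an inertial class, and $y_1$ over the $c$-fixed points of a Bernstein component. In particular $\cC$ is a torsion module.

\begin{prop}\label{P:div}
No such divisor $D$ is contained in the support of $\cC$.
\end{prop}

We first set up the proof. A general point of $D$ is multiplicity free and has no linked pairs besides those displayed. Fix a cuspidal datum $(L,\omega)$ for such a point, and let $\bT$ be the torus of unramified characters of $L$. The map $\bT\to Y$, $\chi\mapsto[\omega\chi]$, is finite, and it is \'etale above multiplicity free points. Let $\bT_c\subset\bT$ be the subtorus of characters that agree on conjugate factors of $\omega$. Let $\bT_D\subset\bT_c$ be the subtorus of those that also agree on linked factors. Near $1$, these are the preimages of $Y^c$ and $D$. The local ring $\Lambda$ of $\bT_c$ at the generic point of $\bT_D$ is a discrete valuation ring.

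Order the factors of $L$ as displayed in (A) or (B), and allow each linked pair to be reversed. This gives parabolic subgroups $Q_\pm$ in case (A) and $Q_{\pm\pm}$ in case (B), a minus sign marking a reversed pair. Call two of them \emph{adjacent} if they differ in one sign. For each such $Q$, the representation $\Pi_Q=I_Q(\omega\otimes\bC[\bT])$ is finitely generated and projective \cite[VI.10.1]{Ren}. We use two standard facts. In them $\chi\in\bT_D$ is general, meaning that it lies in a small enough dense open set.

\begin{itemize}
\item By \cite[\S2]{Ze}, $I_Q(\omega\chi)$ is multiplicity free and has a unique irreducible quotient $\pi_Q(\chi)$. These two or four quotients are distinct, and they exhaust the irreducible representations with support $[\omega\chi]$. The quotient has a factor $\St$ for each plus sign and a factor $\Sp$ for each minus sign. Each space $\Hom_G(I_Q(\omega\chi),I_{Q'}(\omega\chi))$ is a line.
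\item For adjacent $Q$ and $Q'$, the standard intertwining operators between $\Pi_Q$ and $\Pi_{Q'}$ are regular and non-zero at $\chi$. Their composite is, up to a constant, the inverse of a rank one Plancherel density. This has a simple zero along the hypersurface where the pair stays linked \cite[IV.3 and V.2]{Wal}, \cite[Theorem 1.6]{Sil}. That hypersurface is transverse to $\bT_c$, so the composite is a uniformizer of $\Lambda$.
\end{itemize}
We clear the denominators of these operators by a function that does not vanish identically on $\bT_D$.

For $V=\cS_Y$, $\cP_Y$ or $\cC$, the $\bC[\bT]$-module $\Hom_G(\Pi_Q,V)$ is finitely generated. Let $y=[\omega\chi]$ be multiplicity free. By \'etaleness, $\Pi_Q/\fm_y\Pi_Q$ is the direct sum of the $I_Q(\omega\chi')$ over the $\chi'$ above $y$. So $I_Q(\omega\chi)$ is projective among representations killed by $\fm_y$, and the fiber of $\Hom_G(\Pi_Q,V)$ at $\chi$ is
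\begin{equation}\label{fiber}
\Hom_G(I_Q(\omega\chi),V/\fm_yV).
\end{equation}

Let $V_Q$ be the localization of $\Hom_G(\Pi_Q,V)$ at the generic point of $\bT_D$. It is exact in $V$. By \'etaleness it is a $\Lambda$-module, and $A$ contains a uniformizer of $\Lambda$. So the modules obtained from $\cS_Y$ and $\cP_Y$, which we write $\cS_Q\subset\cP_Q$, are free. They have the same rank $\delta$, since $\cC$ is torsion. To compute it, apply \eqref{fiber} to $\cS_Y$ at a general point of $\bT_c$. There $I_Q(\omega\chi)$ is irreducible and $\cS_Y/\fm_y\cS_Y$ is semisimple, so Theorem \ref{T2} shows that $\delta$ is the degree of $Y'\to Y^c$.

For adjacent $Q,Q'$ and $V=\cS_Y$ or $\cP_Y$, the operator $\Pi_Q\to\Pi_{Q'}$ induces an injection $V_{Q'}\to V_Q$. Let $\ell(V;Q,Q')$ be the length of its cokernel.

\begin{lem}\label{L:length}
\begin{enumerate}[(i)]
\item $\ell(V;Q,Q')+\ell(V;Q',Q)=\delta$.
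\item For general $\chi\in\bT_D$ we have $\ell(V;Q,Q')\geqslant\dim\Hom_G(V,\pi_Q(\chi))$, with equality in case (A).
\item If $\cC_Q=0$ and $\ell(\cS_Y;Q,Q')\leqslant\ell(\cP_Y;Q,Q')$, then $\cC_{Q'}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The composite of the two maps is multiplication by a uniformizer.

(ii) For the same reason the cokernel is killed by a uniformizer. Its length is therefore the dimension of the cokernel on the fibers \eqref{fiber} at a general $\chi$. Write $I=I_Q(\omega\chi)$, $I'=I_{Q'}(\omega\chi)$ and $\overline V=V/\fm_yV$. Let $V'\subset\overline V$ be the sum of the images of all maps from $I'$. By projectivity, any map $I\to V'$ lifts to a direct sum of copies of $I'$. As $\Hom_G(I,I')$ is spanned by the intertwining operator, the cokernel on fibers is $\Hom_G(I,\overline V/V')$.

The dimension of this space is the number of times $\pi_Q(\chi)$ occurs in a composition series of $\overline V/V'$. Every map $V\to\pi_Q(\chi)$ factors through $\overline V/V'$, which gives the inequality. In case (A), $\pi_Q(\chi)$ is the only possible constituent of $\overline V/V'$, and so $\overline V/V'$ is a sum of quotients of $I$. As $\pi_Q(\chi)$ occurs once in $I$, this sum is semisimple and equality holds.

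(iii) Since $\cS_Q=\cP_Q$, the length of $\cP_{Q'}/\cS_{Q'}$ is $\ell(\cS_Y;Q,Q')-\ell(\cP_Y;Q,Q')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:div}]
The $\chi\in\bT_D$ for which $\tau$ and all terms of $y_1$ are unitary are Zariski dense, so we can take such a $\chi$ general. Let $\pi$ be $\pi_{Q_+}(\chi)$ or $\pi_{Q_{++}}(\chi)$, according to the case. It is the base-change of an element of $\Temp_1(G')$. Being generic, it is not a subquotient of $\cC$. By \eqref{fiber} and Nakayama's lemma, $\cC_{Q_+}=0$ in case (A) and $\cC_{Q_{++}}=0$ in case (B).

In case (A), Lemma \ref{L:length}(ii) and \eqref{count} give
$$\ell(\cS_Y;Q_+,Q_-)=\dim\Hom_G(\cS,\pi)\leqslant\dim\Hom_G(\cP,\pi)=\ell(\cP_Y;Q_+,Q_-).$$
So $\cC_{Q_-}=0$.

In case (B), let $\pi_1$ be the irreducible representation with support $y_1$. Here $\delta=\deg\BC(\pi)=\deg\BC(\pi_1)$. Let $Q$ be $Q_{+-}$ or $Q_{-+}$. By \eqref{count} and Lemma \ref{L:length},
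$$\ell(\cP_Y;Q_{++},Q)\geqslant\delta\geqslant\ell(\cS_Y;Q_{++},Q).$$
So $\cC_Q=0$. Next, $\pi_{Q_{--}}(\chi)=\Sp(\tau)\times\pi_1\times\Sp(\tau)^c$. By \eqref{closed} and Theorem \ref{T2} for $\pi_1$, we get $\ell(\cS_Y;Q_{--},Q)\geqslant\delta$. Hence $\ell(\cS_Y;Q,Q_{--})=0$, and $\cC_{Q_{--}}=0$.

In both cases all the $\cC_Q$ vanish. By \eqref{fiber}, for general $y\in D$ the representation $\cC/\fm_y\cC$ has no irreducible constituent. So $y$ is not in the support of $\cC$.
\end{proof}

\subsection{End of the proof of Theorems \ref{T:PW} and \ref{T1}}

The torsion-free $A$-modules $\cS_Y^K\subset\cP_Y^K$ have torsion quotient. By Proposition \ref{P:div} they have the same localization at every prime of height one. By Corollary \ref{C:refl}, $\cS_Y^K$ is the intersection of these localizations. Hence $\cS_Y^K=\cP_Y^K$, and so $\cS_Y=\cP_Y$. This proves Theorem \ref{T:PW}.

The space of families in Theorem \ref{T1} lies between $\cS$ and $\cP$, so it equals $\cS$. By Theorem \ref{T:basic}(iv), the transform extends to an isometry from $L^2(X)$ into the direct integral \eqref{L2}. Its image is stable under $\cZ(G')$, a self-adjoint algebra separating the points of $\Temp(G')$. So the image is a direct integral of subspaces. Each map $W_\sigma$ is non-zero, hence onto $\cW(\BC(\sigma))$, and the image is therefore everything. This proves Theorem \ref{T1}.\qed

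\section{Endomorphisms of $C_c^\infty(X)$}

We now prove Theorem \ref{T3}. The ideal $\fr$ defines the locus of supports in $\cB(G')$ that contain a linked pair. The supports of the $\sigma\in\Temp_1(G')$ with a factor $\St$ are Zariski dense in this locus.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Theta\in\End_G(\cS)$. By Lemma \ref{L:coinv} it induces a $\cZ(G)$-linear endomorphism $T$ of $\cS_{N,\psi}=\cZ(G')$. Then $(\Theta W)(g)=T(W(g))$, so $\Theta\mapsto T$ is an injective homomorphism. Let $\sigma\in\Temp_1(G')$ and $\pi=\BC(\sigma)$. We saw before \eqref{count} that the maps $W\mapsto W_{\sigma'}$, for $\sigma'\in\BC^{-1}(\pi)$, form a basis of $\Hom_G(\cS,\cW(\pi))$. Hence
\begin{equation}\label{star}
b\mapsto(Tb)(\sigma)\ \text{ is a linear combination of the forms }\ b\mapsto b(\sigma'),\quad\sigma'\in\BC^{-1}(\pi).
\end{equation}
If $\sigma$ has a factor $\St$, so does each $\sigma'$. By density, $T(\fr)\subset\fr$.

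Conversely let $T$ be $\cZ(G)$-linear with $T(\fr)\subset\fr$. Let $\sigma$ and $\pi$ be as above and let $y$ be the support of $\pi$. The form $b\mapsto(Tb)(\sigma)$ kills $\fm_y\cZ(G')$. The fiber above $y$ is reduced, so the form is a combination of evaluations at its points. If $\sigma$ has no factor $\St$, these points are the supports of the $\sigma'\in\BC^{-1}(\pi)$. If it has one, the form also kills $\fr$. Then only points with a linked pair occur, and these are again the supports of the $\sigma'$.

So \eqref{star} holds for every $\sigma\in\Temp_1(G')$. It follows that $W\mapsto T\circ W$ preserves $\cP$, which is $\cS$ by Theorem \ref{T:PW}.
\end{proof}

\begin{finalremark}
The representations with a factor $\St$ cannot be left out of the definition of $\cP$. For $n=2$ and unramified data, consider the spherical Whittaker functions normalized by $W(1)=1$. They form a regular family which satisfies the required condition at every unitary principal series, but not at the Steinberg representation.

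With the case $F=\mathbb R$ proved in \cite{BP}, the decomposition \eqref{L2} now holds for every separable quadratic extension of local fields. We have not proved an Archimedean version of the Paley-Wiener theorem: our argument relies on finite generation over the Bernstein center.
\end{finalremark}

\end{document}
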